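\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\RPP}{\mathsf{RPP}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\diag}{diag}

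\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{construction}[prop]{Construction}
\newtheorem*{conventions}{Conventions}

\title[Murphy's law for double nested Hilbert schemes]{Murphy's law for double nested Hilbert schemes\\ of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert schemes, reverse plane partitions, singularities, Murphy's law}
\subjclass[2020]{Primary 14C05; Secondary 14B05, 14B12.}

\begin{document}

\begin{abstract}
Double nested Hilbert schemes of points on a smooth curve are reduced local complete intersections. We prove that on a smooth surface they satisfy Murphy's law in the sense of Vakil: every singularity type of finite type over $\BZ$ occurs. The result is scheme-theoretic and involves no retraction, and a single Young diagram suffices for all singularities. It extends to all higher dimensions. As consequences, we find diagrams of ideals in two variables that do not lift modulo $p^2$, and we obtain Murphy's law for the fixed locus of a $2$-dimensional torus on the Hilbert scheme of points of $\BA^4$.
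\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth variety and $\lambda\subset\BN^2$ a Young diagram, ordered componentwise. A \emph{reverse plane partition} $\bn\in\RPP^\lambda$ is a nondecreasing function $\lambda\to\BN$. Monavari's \emph{double nested Hilbert scheme} $X^{[\bn]}$ \cite{Mon} parametrises \emph{configurations} $(Z_\Box)_{\Box\in\lambda}$ of finite subschemes of $X$, where $Z_\Box$ has length $\bn_\Box$ and $Z_\Box\subset Z_{\Box'}$ whenever $\Box\le\Box'$.

Graffeo, Lella, Monavari, Ricolfi and Sammartano \cite{GLMRS} determined the geometry of this space when $X$ is a curve in characteristic $0$. It is then a reduced local complete intersection of pure dimension, and its components have a combinatorial description. They also pointed out how little is known about the singularities that nesting produces on a surface, where the Hilbert scheme of points itself is smooth \cite{Fog}.

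This paper determines which singularities occur on double nested Hilbert schemes in every dimension $\dim X\ge2$: all of them do. Following Vakil \cite{Vak}, a \emph{singularity type} is a class of pointed schemes under the equivalence relation generated by pointed smooth morphisms. A scheme satisfies \emph{Murphy's law} if every singularity type of finite type over $\BZ$ occurs on it.

\subsection{Main results}
Let $\lambda_0$ be the square Young diagram with $650$ rows and $650$ columns. We have not tried to make it small.

\begin{thm}\label{thmA}
Let $\lambda\supset\lambda_0$ be a Young diagram and let $d\ge2$. For every affine scheme $T$ of finite type over $\BZ$ there is $\bn\in\RPP^\lambda$ with the following properties.
\begin{enumerate}
\item There are smooth morphisms
\[
T\longleftarrow Y\longrightarrow(\BA^d_\BZ)^{[\bn]},
\]
the first of which is surjective.
\item For every smooth variety $X$ of dimension $d$ over an algebraically closed field $\bfk$, there are smooth morphisms $T_\bfk\leftarrow Y_X\to X^{[\bn]}$, the first of which is surjective.
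\end{enumerate}
In particular, $\coprod_{\bn\in\RPP^\lambda}(\BA^2_\BZ)^{[\bn]}$ satisfies Murphy's law.
\end{thm}

Thus none of the local properties proved in \cite{GLMRS} survives on any smooth surface, even for a fixed shape. There are components with any prescribed multiplicity, embedded components, and reduced points that are not Cohen--Macaulay. There are also intersecting components whose dimensions differ by any prescribed amount.

The theorem has an arithmetic consequence. Every finite subscheme of the plane lifts from characteristic $p$ to characteristic $0$, but a diagram of them need not.

\begin{cor}\label{corB}
For every prime $p$ and every $a\ge1$ there is a configuration of shape $\lambda_0$ in $\BA^2_{\overline\BF_p}$ which lifts to the Witt vectors $W_a(\overline\BF_p)$, but to no local ring in which $p^a\ne0$.
\end{cor}

The proof of Theorem~\ref{thmA} has three steps.
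\begin{enumerate}
\item We find one finite list of rank conditions on a block matrix whose solution schemes have every singularity type as the size of the blocks varies (Section~\ref{sec:matrices}). This is why one shape suffices.
\item We encode the matrix by evaluating binary forms at the roots of a squarefree form. Each rank condition becomes the existence of one ideal between two given ideals, and these ideals fill an antidiagonal of $\lambda_0$ (Section~\ref{sec:config}).
\item Thirty further ideals remove all deformations of negative degree except translations. We then compute the deformations of nonnegative degree exactly (Section~\ref{sec:local}).
\end{enumerate}

\subsection{Earlier work and remaining problems}
Erman \cite{Erm} proved Murphy's law for Hilbert function strata of Hilbert schemes of points. Jelisiejew \cite{Jel20} proved it up to retraction for the Hilbert scheme of points of $\BA^{16}$. Schmiermann \cite{Sch} proved it for a torus-fixed locus of the Quot scheme of points of $\BA^d$, for $d\ge4$ and rank at least $3$. Nested Hilbert schemes of surfaces can be reducible \cite{RT,RS}, already for chains of four subschemes \cite{GGGL25}. In dimension at least $4$, generically nonreduced components of nested Hilbert schemes are constructed in \cite{GGGL24,GL}.

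We use two ideas from this literature. The first is Jelisiejew's method of trivial negative tangents \cite{Jel19,Jel20}, adapted to nestings in \cite{GGGL24}. Lemma~\ref{lem:BB} is a version of his criterion, and the idea of adding auxiliary data to force its hypothesis is also his. The second is the encoding of equations by linear dependences. This goes back to von Staudt and underlies Mn\"ev's theorem \cite{LV}; a version for matrices is in \cite{KPY}.

Theorem~\ref{thmA} does not settle the questions in \cite{GLMRS} about the Hilbert scheme of points of a threefold, or about single chains of subschemes of a surface. Our construction needs pairwise incomparable ideals, and so it uses both directions of nesting.

\subsection{Relation to torus-fixed loci}
Double nested Hilbert schemes of curves were introduced as fixed loci in the stable pair theory of local curves \cite{Mon}. Those of surfaces are fixed loci in Hilbert schemes of fourfolds. Let $\BG_m^2$ scale the last two coordinates of $\BA^4$.

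\begin{cor}\label{corC}
The fixed locus $\coprod_n\Hilb^n(\BA^4_\BZ)^{\BG_m^2}$ satisfies Murphy's law.
\end{cor}

\begin{conventions}
Schemes are over $\BZ$ unless stated otherwise, and varieties are quasiprojective. When working over a commutative ring $\Lambda$ we write $R=\Lambda[x,y]$ and $\Fm=(x,y)$. The degree $j$ part of a graded module $I$ is $I_j$. We write $\Conf_e\subset\BA^e$ for the open subscheme where the differences of the coordinates are invertible. All morphisms below are of finite type between noetherian schemes, so smoothness and \'etaleness can be tested on surjections of artinian local rings.
\end{conventions}

\section{A universal system of matrix equations}\label{sec:matrices}

In this section we realise all singularity types by a fixed list of rank conditions. No Hilbert scheme appears yet.

\subsection{The equations}
For $e\ge1$, let $\Rep_e$ be the affine scheme of tuples $(D,A,E_0,E_1,E_2,P,Q)$ of $e\times e$ matrices, with $P$ and $Q$ invertible, such that
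\begin{equation}\label{eq:system}
\begin{gathered}
D\text{ commutes with }A,\ E_0,\ E_1,\ E_2,\ PDP^{-1}\text{ and }QDQ^{-1},\\
E_i^2=E_i\quad(i=0,1,2),\\
PA=AP,\qquad E_0A=0,\qquad E_1A=E_1,\qquad E_2(A+A_1A_2)=E_2A_3,
\end{gathered}
\end{equation}
where $A_j=Q^jAQ^{-j}$.

\begin{prop}\label{prop:rep}
For every affine scheme $T$ of finite type over $\BZ$ there are an integer $e\ge2$ and smooth morphisms $T\leftarrow T'\to\Rep_e$, the first of which is surjective.
\end{prop}

\begin{proof}
Write each equation of $T$ as an equality of polynomials with nonnegative coefficients. Introduce variables for $0$, for $1$, and for all intermediate sums and products. Then $T$ is defined by equations of three kinds:
\[
u=0,\qquad u=1,\qquad u_0+u_1u_2=u_3.
\]
Let $\Omega$ be the set of occurrences of variables in these equations, together with one spare occurrence of each variable. Put $e=|\Omega|\ge2$.

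Choose a permutation $\pi$ of $\Omega$ whose cycles are the sets of occurrences of the individual variables. Let $\sigma$ permute cyclically, in order, the four occurrences in each equation of the third kind, and fix all other elements. Let $\Omega_0$ and $\Omega_1$ consist of the occurrences in equations of the first and second kind respectively. Let $\Omega_2$ consist of the first occurrence in each equation of the third kind. Then $T$ is isomorphic to the scheme of $a\in\BA^\Omega$ satisfying
\begin{equation}\label{eq:scalar}
\begin{gathered}
a_{\pi(i)}=a_i\ \ (i\in\Omega),\qquad a_i=0\ \ (i\in\Omega_0),\qquad a_i=1\ \ (i\in\Omega_1),\\
a_i+a_{\sigma(i)}a_{\sigma^2(i)}=a_{\sigma^3(i)}\ \ (i\in\Omega_2).
\end{gathered}
\end{equation}

Set $T'=T\times\Conf_e\times\BG_m^{2e}\times\GL_e$, which is smooth and surjective over $T$. To a point $(a,\delta,c,g)$ we attach the following matrices. Put $A=\diag(a)$ and $D=\diag(\delta)$, and let $E_i$ be the diagonal idempotent supported on $\Omega_i$. Let $P$ and $Q$ be the monomial matrices with the entries $c$ in positions $(i,\pi(i))$ and $(i,\sigma(i))$ respectively. The first two lines of \eqref{eq:system} hold, and the third line is equivalent to \eqref{eq:scalar}. Conjugating all the matrices by $g$ defines $T'\to\Rep_e$.

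To prove smoothness, let $\Lambda\to\overline\Lambda$ be a surjection of artinian local rings. Take a point of $\Rep_e(\Lambda)$ whose reduction comes from a given point of $T'(\overline\Lambda)$. After conjugation we may assume $g=1$. The eigenvalues of $D$ are distinct in the residue field, so conjugation by a matrix reducing to $1$ makes $D=\diag(\delta)$. Every matrix commuting with $D$ is now diagonal. Hence $A$ is diagonal, and the idempotents $E_i$ are the ones described above.

Write $PDP^{-1}=\diag(\delta')$. Then $P_{ij}(\delta'_i-\delta_j)=0$, and $\delta'_i-\delta_j$ is a unit for $j\ne\pi(i)$. So $P$ is monomial with permutation $\pi$. In the same way $Q$ is monomial with permutation $\sigma$. The third line of \eqref{eq:system} now says that the diagonal of $A$ is a point of $T(\Lambda)$. This gives the required lift.
\end{proof}

\subsection{Rank conditions}
Let $M$ be a matrix divided into $e\times e$ blocks. For a set $\sI$ of block rows and a set $\sJ$ of block columns, let $M_{\sI,\sJ}$ be the corresponding submatrix.

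\begin{definition}
A \emph{rank condition} is a pair $(\sI,\sJ)$ with $|\sI|=|\sJ|$, together with a marked element of each set. Placing the marked block row and block column last, write
\[
M_{\sI,\sJ}=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix}.
\]
We call $F_{11}$, which may be empty, the \emph{pivot}. The matrix $M$ \emph{satisfies} the condition if the pivot is invertible and $F_{22}=F_{21}F_{11}^{-1}F_{12}$.
\end{definition}

Rank conditions are preserved when $M$ is multiplied on either side by an invertible block diagonal matrix.

\begin{lemma}\label{lem:kernel}
Suppose that the pivot is invertible over a ring $\Lambda$. Then $M$ satisfies the rank condition if and only if $\ker M_{\sI,\sJ}$ contains a direct summand of $\Lambda^{|\sJ|e}$ of rank $e$. In that case the kernel equals this summand.
\end{lemma}

\begin{proof}
The kernel is contained in the rank $e$ summand $\{(-F_{11}^{-1}F_{12}v,\,v)\mid v\in\Lambda^e\}$. It is cut out there by $(F_{22}-F_{21}F_{11}^{-1}F_{12})v=0$. Two nested summands of the same rank coincide.
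\end{proof}

\begin{prop}\label{prop:rank}
There are an integer $r$ and rank conditions $(\sI_\alpha,\sJ_\alpha)$, for $1\le\alpha\le m$ with $m\le647$, on matrices with $r\times r$ blocks, with the following property. For every $e$, some open subscheme $\CM_e$ of their scheme of solutions in $\GL_{re}$ has a smooth surjective morphism to $\Rep_e$.
\end{prop}

\begin{proof}
Introduce unknowns for $P^{-1}$, for $Q^{-1}$ and for intermediate expressions. Then $\Rep_e$ is the scheme of tuples of matrices $X_0=1$, $X_1=0$, $X_2,\dots,X_g$ satisfying relations
\begin{equation}\label{eq:gate}
X_f=X_c+X_aX_b,
\end{equation}
one for each multiplication performed. The inverses need $2$ multiplications, and the three lines of \eqref{eq:system} need $16$, $3$ and $13$. So there are $34$ relations, and they do not depend on $e$.

Consider a block matrix $M'$ with rows $0,\dots,g$, columns $0,1$, and three further rows and three further columns for each relation. Require all blocks in row $0$ and in column $0$ to be invertible, and put
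\[
C_{ij}=(M'_{i0})^{-1}M'_{ij}(M'_{0j})^{-1}M'_{00}.
\]
Row $0$ and column $0$ of $C$ consist of identity blocks. Giving $M'$ is the same as giving such a matrix $C$ together with the invertible blocks in row $0$ and column $0$ of $M'$. The matrices $M'$ and $C$ satisfy the same rank conditions.

Define $X_a=C_{a1}$, so that $X_0=1$. One condition with empty pivot imposes $X_1=0$. If $(i,j)$ is a position in the rows and columns of a relation, then the rank conditions on
\[
\begin{pmatrix}C_{01}&C_{0j}\\C_{a1}&C_{aj}\end{pmatrix}
=\begin{pmatrix}1&1\\X_a&C_{aj}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}C_{a0}&C_{aj}\\C_{i0}&C_{ij}\end{pmatrix}
=\begin{pmatrix}1&C_{aj}\\1&C_{ij}\end{pmatrix}
\]
impose $C_{ij}=C_{aj}=X_a$. We omit the first condition when $a=0$. With at most $18$ such conditions we make the submatrix belonging to the relation \eqref{eq:gate} equal to
\[
\begin{pmatrix}1&0&X_b\\0&1&X_c\\X_a&1&X_f\end{pmatrix}.
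\]
One more rank condition, on this submatrix, is equivalent to \eqref{eq:gate}.

We have used at most $1+19\cdot34=647$ conditions. Outside row $0$ and column $0$, each block of $C$ is either equal to a specified $X_a$ or unconstrained. Hence the scheme of solutions $M'$ is the product of $\Rep_e$, an affine space and some copies of $\GL_e$.

Finally, if $M'$ has $r_1\times r_2$ blocks, put $r=r_1+r_2$. Let $\CM_e$ be the scheme of invertible matrices with $r\times r$ blocks whose upper left corner is a solution $M'$. It is smooth over the scheme of such $M'$. It is surjective over that scheme because $\left(\begin{smallmatrix}M'&1\\1&0\end{smallmatrix}\right)$ is invertible.
\end{proof}

\section{Configurations of ideals in the plane}\label{sec:config}

\subsection{The moduli space and its tangent space}
A $\Lambda$-point of $(\BA^2)^{[\bn]}$ is a tuple of ideals $I_\Box\subset R$ such that $R/I_\Box$ is locally free of rank $\bn_\Box$ and $I_\Box\supset I_{\Box'}$ for $\Box\le\Box'$. Two comparable boxes with the same label necessarily carry the same ideal.

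Over a field, a tangent vector to a configuration is a tuple of homomorphisms $\xi_I\in\Hom_R(I,R/I)$, one for each ideal $I$ in it, such that
\begin{equation}\label{eq:compat}
\xi_I(f)=\xi_{I'}(f)\bmod I\qquad\text{for }f\in I',
\end{equation}
for each imposed inclusion $I'\subset I$; see \cite[Section~4.5]{Ser}. If the ideals are homogeneous then the tangent space is graded. A tangent vector has degree $\epsilon$ if each $\xi_I$ sends $I_j$ to $(R/I)_{j+\epsilon}$. A \emph{translation} is a tangent vector $\xi_I(f)=\partial f\bmod I$, where $\partial=a\partial_x+b\partial_y$ has constant coefficients. Translations have degree $-1$.

\subsection{Fixing a fat point}
For $q\ge4$, write $u_i=x^iy^{q-i}$ for $0\le i\le q$. Let $U_1(q),\dots,U_{15}(q)\subset R_q$ be the direct summands
\[
\bigl\langle u_i\bigm| i\equiv c,\ 0\le i\le q\bigr\rangle,\qquad
\bigl\langle u_i+u_{i+\delta}\bigm| i\equiv c,\ 0\le i\le q-\delta\bigr\rangle,
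\]
where $c\in\BZ/5$, $\delta\in\{2,3\}$, and congruences are modulo $5$. Together they span $R_q$. The residues $c,c+1,c+\delta,c+\delta+1$ are distinct, so $xU\cap yU=0$ for each of these summands $U$.

\begin{lemma}\label{lem:pin}
Over any field, consider the ideal $\Fm^{q+1}$ and its inclusions in the fifteen ideals $U_\nu(q)+\Fm^{q+1}$. The tangent vectors of negative degree to this configuration are exactly the translations, and these form a space of dimension $2$.
\end{lemma}

\begin{proof}
Take a tangent vector of degree $\epsilon<0$, with components $\xi$ on $\Fm^{q+1}$ and $\xi_\nu$ on the other ideals. Regard $\xi$ on $R_{q+1}$ as a map to $R_{q+1+\epsilon}$, and define
\[
\Theta(u)=x\,\xi(yu)-y\,\xi(xu)\in R_{q+2+\epsilon}\qquad(u\in R_q).
\]
For the translation $a\partial_x+b\partial_y$ we get $\Theta(u)=(bx-ay)u$. So the translations form a $2$-dimensional space.

By $R$-linearity, $\Theta(u)\in\Fm^{q+1}$. Thus $\Theta=0$ if $\epsilon\le-2$.

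Suppose $\epsilon=-1$. For $u\in U_\nu(q)$, condition \eqref{eq:compat} gives $\xi(yu)\equiv y\xi_\nu(u)$ and $\xi(xu)\equiv x\xi_\nu(u)$ modulo $U_\nu(q)$. Therefore
\begin{equation}\label{eq:theta}
\Theta(U_\nu(q))\subset R_1\cdot U_\nu(q).
\end{equation}
For the five monomial subspaces this says that $\Theta(u_i)=\sum_{j\equiv i}\ell_{j,i}u_j$ for unique linear forms $\ell_{j,i}$. Set $\ell_{j,i}=0$ if $j\not\equiv i$ or $j\notin[0,q]$.

The spaces $R_1u_j$ with $j\equiv i$ or $j\equiv i+\delta$ are linearly independent. Applying \eqref{eq:theta} to $u_i+u_{i+\delta}$ and comparing coefficients gives
\[
\ell_{j,i}=\ell_{j+\delta,i+\delta}\qquad\text{for all }j\in\BZ,\ \ 0\le i\le q-\delta,\ \ \delta\in\{2,3\}.
\]
Since $q\ge4$, steps of size $2$ and $3$ connect $\{0,\dots,q\}$. Hence, for each $t\in\BZ$, the form $\ell_{i+t,i}$ is independent of $i$. It vanishes for $t>0$ (take $i=q$) and for $t<0$ (take $i=0$). So $\Theta$ is multiplication by a linear form. After subtracting a translation we may assume $\Theta=0$ in this case too.

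The equation $\Theta=0$ says that the rational function $\xi(w)/w$ is the same for all monomials $w$ of degree $q+1$. Its denominator divides both $x^{q+1}$ and $y^{q+1}$, so it is a polynomial. It has negative degree, and therefore $\xi=0$.

Finally let $u\in U_\nu(q)$ and $h=\xi_\nu(u)$, a form of degree less than $q$. By \eqref{eq:compat}, both $xh$ and $yh$ lie in $U_\nu(q)$. Then $xyh\in xU_\nu(q)\cap yU_\nu(q)=0$. Hence $\xi_\nu=0$.
\end{proof}

\subsection{From rank conditions to ideals}
Fix $e\ge2$, keep the notation of Proposition~\ref{prop:rank}, and put
\[
N=2re,\qquad s=N-1.
\]
For $t\in\Conf_N(\Lambda)$, set $\ell_i=x-t_iy$ and $G=\prod_{i=1}^N\ell_i$. For $j\ge s$, evaluation at the points $(t_i,1)$ is an isomorphism
\begin{equation}\label{eq:eval}
R_j/(G)_j\xrightarrow{\ \sim\ }\Lambda^N.
\end{equation}
Note that $(G)_s=0$. Under \eqref{eq:eval}, multiplication by $y$ is the identity and multiplication by $x$ is $\Delta=\diag(t)$.

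Write $\Lambda^N=\Lambda^{re}\oplus\Lambda^{re}$, and accordingly $\Delta=\Delta_1\oplus\Delta_2$. For $M\in\CM_e(\Lambda)$, let
\[
V=\{(v,Mv)\mid v\in\Lambda^{re}\}\subset\Lambda^N=R_s.
\]
Let $\CP\subset\CM_e\times\Conf_N$ be the open subscheme where $\Delta_2M-M\Delta_1$ is invertible. This means that $\Lambda^N=V\oplus\Delta V$, and so on $\CP$ we have
\begin{equation}\label{eq:direct}
R_{s+1}=xV\oplus yV\oplus\Lambda G.
\end{equation}
For fixed $M$ over a field, $\det(\Delta_2M-M\Delta_1)$ is a nonzero polynomial in $t$, since it takes the value $\det M$ at $\Delta_1=0$, $\Delta_2=1$. Hence $\CP\to\CM_e$ is smooth and surjective.

Let $\Sigma_\alpha\subset\{1,\dots,N\}$ consist of the coordinates of the first summand in blocks outside $\sJ_\alpha$ and those of the second summand in blocks belonging to $\sI_\alpha$. Since $|\sI_\alpha|=|\sJ_\alpha|$, we have $|\Sigma_\alpha|=re$. Put
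\[
G_\alpha=\prod_{i\in\Sigma_\alpha}\ell_i,\qquad V_\alpha=V\cap(G_\alpha)\cong\ker M_{\sI_\alpha,\sJ_\alpha}.
\]
By Lemma~\ref{lem:kernel}, $V_\alpha$ is a direct summand of $V$ of rank $e$.

\begin{construction}\label{constr}
To a point $(M,t)\in\CP(\Lambda)$ we attach the homogeneous ideals
\begin{align*}
L_\nu&=U_\nu(s-1)+\Fm^s,\\
W&=V+\Fm^{s+1},\\
K_\alpha&=V_\alpha+\bigl((G_\alpha)\cap\Fm^{s+1}\bigr)+\Fm^{s+3},\\
B&=(G)+\Fm^{s+3},\\
L'_\nu&=U_\nu(s+3)+\Fm^{s+4},
\end{align*}
for $1\le\nu\le15$ and $1\le\alpha\le m$. Their quotients are locally free, and for all indices we have
\begin{equation}\label{eq:chain}
R\supset L_\nu\supset\Fm^s\supset W\supset K_\alpha\supset B\supset L'_{\nu'}\supset\Fm^{s+4}.
\end{equation}
Place them in the boxes $(i,j)$ of $\lambda_0$, where $0\le i,j\le649$, according to the value of $i+j$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\le643&644&645,\,646&647,\,648&649&650,\,651&652&\ge653\\ \hline
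R&L_\nu&\Fm^s&W&K_\alpha&B&L'_\nu&\Fm^{s+4}
\end{array}
\]
Each $L_\nu$, $K_\alpha$ and $L'_\nu$ occupies one box. There is room, since the three antidiagonals in question have $645$, $650$ and $647$ boxes. Their remaining boxes receive the ideal of the preceding antidiagonal.

Let $\bn\in\RPP^{\lambda_0}$ record the colengths, and put $H=(\BA^2_\BZ)^{[\bn]}$. We obtain a morphism $\CP\to H$.
\end{construction}

The boxes carrying a given one of $R$, $\Fm^s$, $W$, $B$, $\Fm^{s+4}$ form a connected region, so they carry a common ideal at every point of $H$. Every box other than the two extreme corners has a neighbour on the preceding antidiagonal and one on the following antidiagonal. Hence $H$ is exactly the moduli scheme of tuples of ideals with the colengths and inclusions of \eqref{eq:chain}. We use the same letters for the ideals at other points of $H$.

\section{Local structure of the moduli space}\label{sec:local}

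\subsection{Negative tangents}

\begin{prop}\label{prop:tnt}
Over any field, the tangent vectors of negative degree to $H$ at a configuration of Construction~\ref{constr} are exactly the translations. These form a space of dimension $2$.
\end{prop}

\begin{proof}
The claim on the dimension follows from Lemma~\ref{lem:pin}. Let $\xi$ be a homogeneous tangent vector of negative degree. By Lemma~\ref{lem:pin} with $q=s+3$, we may subtract a translation and assume that the components of $\xi$ on $\Fm^{s+4}$ and on all $L'_\nu$ vanish. We prove that $\xi=0$.

The ideals $L'_\nu$ add up to $\Fm^{s+3}$. By \eqref{eq:compat}, the maps $\xi_B$ and $\xi_{K_\alpha}$ therefore vanish on $\Fm^{s+3}$. Let $f\in K_\alpha$ be a form of degree $j\le s+2$, and represent $\xi_{K_\alpha}(f)$ by a form $h$ of degree less than $j$. Then $y^{s+3-j}h$ lies in $K_\alpha$ and has degree at most $s+2$. All such forms are divisible by $G_\alpha$, which is prime to $y$. Thus
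\begin{equation}\label{eq:div}
G_\alpha\text{ divides }h.
\end{equation}
In the same way, $\xi_B(G)$ is represented by a form of degree at most $s$ that is divisible by $G$. This form is zero, so $\xi_B=0$.

By Lemma~\ref{lem:pin} with $q=s-1$, the components of $\xi$ on $\Fm^s$ and on the $L_\nu$ are given by one constant derivation $\partial$, possibly zero. Suppose $\partial\ne0$, and fix any $\alpha$. For $f\in V_\alpha$ we have $\xi_{K_\alpha}(f)=\partial f$ by \eqref{eq:compat}. By \eqref{eq:div}, $G_\alpha$ divides both $f$ and $\partial f$.

If $\ell_i$ divides $f$ and $\partial f$, and $\partial\ell_i\ne0$, then $\ell_i^2$ divides $f$ by the Leibniz rule. We have $\partial\ell_i=0$ for at most one $i$. Hence all elements of $V_\alpha\subset R_s$ are divisible by one fixed form of degree $2re-1=s$. This contradicts $\dim V_\alpha=e\ge2$. So $\partial=0$.

Now $\xi_W(V)=0$ by compatibility with $\Fm^s$, because the values have degree less than $s$. Also $\xi_W(G)=0$ by compatibility with $B$. By \eqref{eq:direct}, $W$ is generated by $V$ and $G$. Thus $\xi_W=0$.

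It remains to treat $K_\alpha$. Let $f$ and $h$ be as in \eqref{eq:div}. Since $\xi_W=0$, we have $h\in W$. Therefore $h\in W\cap(G_\alpha)\subset K_\alpha$, and $\xi_{K_\alpha}=0$.
\end{proof}

\subsection{Homogeneous and filtered configurations}
Let $H^+\subset H$ be the locally closed subscheme defined as follows. For every ideal $I$ of the configuration and every $j\ge0$, we require $R/(I+\Fm^j)$ to be locally free of the same rank as in Construction~\ref{constr}. Let $H^0\subset H^+$ be the closed subscheme of homogeneous configurations. Taking ideals of initial forms defines a retraction $H^+\to H^0$.

On $H^+$, each ideal lies between the same powers of $\Fm$ as in the construction. In particular, the ideals $\Fm^s$ and $\Fm^{s+4}$ are constant. The ideals $L_\nu$, $W$ and $L'_\nu$ lie between consecutive powers of $\Fm$, so they are homogeneous.

Let $\CG$ be the product of the thirty Grassmannians in which the summands $U_\nu(s-1)$ and $U_\nu(s+3)$ define points. Allowing these summands to vary in Construction~\ref{constr} gives a morphism $\CP\times\CG\to H^0$.

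\begin{prop}\label{prop:graded}
The morphism $\CP\times\CG\to H^0$ is \'etale.
\end{prop}

\begin{proof}
Let $\Lambda\to\overline\Lambda$ be a surjection of artinian local rings. Take a point of $H^0(\Lambda)$ whose reduction comes from a given point of $(\CP\times\CG)(\overline\Lambda)$. We show that it comes from a unique lift of that point.

The ideals $L_\nu$ and $L'_\nu$ amount to a point of $\CG(\Lambda)$. The rank $1$ summand $B_{s+1}$ has a unique generator $G$ that is monic in $x$. By Hensel's lemma, the given ordered roots of its reduction lift uniquely to $t\in\Conf_N(\Lambda)$. The summands $R_1G\subset B_{s+2}$ both have rank $2$, so $B=(G)+\Fm^{s+3}$.

Under \eqref{eq:eval}, the summand $V=W_s$ is the graph of a unique matrix $M$. The pivots of $M$ are invertible, since those of its reduction are. For the same reason, all the open conditions defining $\CP$ hold.

The summands $(K_\alpha)_{s+1}$ and $(K_\alpha)_{s+2}$ contain the corresponding parts of $(G)$. By \eqref{eq:eval} they define summands $C$ and $C'$ of $\Lambda^N$, both of rank $re$. Multiplication by $y$ gives $C\subset C'$, so $C=C'$. Multiplication by $x$ then gives $\Delta C\subset C$. The coordinate projections of $\Lambda^N$ are polynomials in $\Delta$, so $C$ is a coordinate summand. It is determined by its reduction, and therefore
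\[
(K_\alpha)_j=(G_\alpha)_j\qquad\text{for }j=s+1,\ s+2.
\]
It follows that $(K_\alpha)_s$ is a rank $e$ summand contained in $V\cap(G_\alpha)\cong\ker M_{\sI_\alpha,\sJ_\alpha}$. By Lemma~\ref{lem:kernel}, $M$ satisfies the rank condition $(\sI_\alpha,\sJ_\alpha)$ and $(K_\alpha)_s=V_\alpha$. Hence $(M,t)\in\CP(\Lambda)$, and we have the required unique lift.
\end{proof}

\begin{prop}\label{prop:filtered}
The projection $(\CP\times\CG)\times_{H^0}H^+\to\CP\times\CG$ is smooth.
\end{prop}

\begin{proof}
We show that it is, Zariski locally on the base, a product with an affine space. Only $B$ and the $K_\alpha$ can fail to be homogeneous. The ideals with the prescribed initial ideal $(G)+\Fm^{s+3}$ are
\[
B=(G+g)+\Fm^{s+3},
\]
where $g$ ranges freely over a complement of $R_1G$ in $R_{s+2}$.

For $j=1,2$, choose a complement $C_j$ of $(G_\alpha)_{s+j}$ in $R_{s+j}$. Consider the $\Lambda$-submodules $K_\alpha\supset\Fm^{s+3}$ of $R$ with the prescribed initial forms. They correspond bijectively to triples of linear maps
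\[
\varphi_1\colon V_\alpha\to C_1,\qquad\varphi_2\colon V_\alpha\to C_2,\qquad\psi\colon(G_\alpha)_{s+1}\to C_2.
\]
The submodule attached to a triple is spanned by $(G_\alpha)_{s+2}+\Fm^{s+3}$, the elements $v+\varphi_1(v)+\varphi_2(v)$ for $v\in V_\alpha$, and the elements $f+\psi(f)$ for $f\in(G_\alpha)_{s+1}$. It is an ideal containing $B$ if and only if
\begin{equation}\label{eq:positive}
\psi(xv)\equiv x\varphi_1(v),\qquad\psi(yv)\equiv y\varphi_1(v),\qquad\psi(G)\equiv g
\end{equation}
modulo $(G_\alpha)_{s+2}$, for all $v\in V_\alpha$. The inclusions $K_\alpha\subset W$ and $L'_\nu\subset B$ hold automatically.

By \eqref{eq:direct}, $xV_\alpha\oplus yV_\alpha\oplus\Lambda G$ is a direct summand of $R_{s+1}$, hence of $(G_\alpha)_{s+1}$. Equations \eqref{eq:positive} prescribe $\psi$ on this summand and impose nothing else. So the free parameters are $g$ and, for each $\alpha$, the maps $\varphi_1$ and $\varphi_2$ and the restriction of $\psi$ to a complement of the summand.
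\end{proof}

\subsection{From filtered configurations to all configurations}
The next lemma is Jelisiejew's criterion \cite{Jel19,Jel20} in our setting. We give the proof because we need it for diagrams of ideals over $\BZ$.

\begin{lemma}\label{lem:BB}
Let $h\in H^0$ be a closed point at which the tangent vectors of negative degree are exactly the translations and form a space of dimension $2$. Then the translation morphism $\BA^2\times H^+\to H$ is \'etale at $(0,h)$.
\end{lemma}

\begin{proof}
For each ideal $I$ of $h$, choose a monomial basis of $R/I$. The locus where these sets remain bases is an affine open neighbourhood $\Spec\CO\subset H$ of $h$. The ring $\CO$ is generated by the coefficients in the congruences
\[
w\equiv\sum_b c^I_{w,b}\,b\pmod I,
\]
where $w$ is a monomial and $b$ runs over the chosen basis. Scaling the plane grades $\CO$, and $c^I_{w,b}$ has degree $\deg w-\deg b$. The maximal ideal $\Fp$ of $h$ contains all homogeneous elements of nonzero degree.

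On this chart, $R/(I+\Fm^j)$ is generated by the basis monomials of degree less than $j$. Their number is the rank prescribed in the definition of $H^+$. The module is locally free of that rank exactly when $c^I_{w,b}=0$ for $\deg b<j\le\deg w$. Thus $H^+$ is defined by the ideal $\Fa\subset\CO$ generated by the homogeneous elements of positive degree.

Let $p$ be the residue characteristic of $h$. The relative cotangent space at $h$ is $\Fp/(\Fp^2+p\CO)$, and its positive part is dual to the negative part of the tangent space. Choose $f_1,f_2\in\CO_1$ whose classes form a basis of this positive part. A homogeneous element of positive degree in $\Fp^2+p\CO$ lies in $\Fp\Fa$, because a product of positive degree has a factor of positive degree. Hence
\[
\Fa=(f_1,f_2)+\Fp\Fa.
\]
By Nakayama's lemma, $f_1$ and $f_2$ define $H^+$ near $h$.

Near $(0,h)$, the translation morphism is therefore the projection to $H$ from the subscheme of $\BA^2\times H$ given by $f_1(z-v)=f_2(z-v)=0$. Here $z-v$ is the translate of the configuration $z$ by $-v$. The differentials of $f_1$ and $f_2$ form a basis of the dual of the space of translations. So the Jacobian matrix with respect to $v$ is invertible at $(0,h)$, and the projection is \'etale there.
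\end{proof}

\section{Proofs of the main results}

\subsection{The affine plane}
We first prove Theorem~\ref{thmA}\,(1) for $d=2$ and $\lambda=\lambda_0$. Given $T$, choose $e$ and $T'$ as in Proposition~\ref{prop:rep}. Let $\bn$ and $H$ be as in Construction~\ref{constr}, and set
\[
Y_1=\BA^2\times\bigl((\CP\times\CG)\times_{H^0}H^+\bigr).
\]
By Proposition~\ref{prop:filtered}, $Y_1\to\CP$ is smooth. The origin of $\BA^2$ and Construction~\ref{constr} define a section of this morphism.

By Propositions~\ref{prop:tnt} and~\ref{prop:graded} and Lemma~\ref{lem:BB}, the composition
\[
Y_1\longrightarrow\BA^2\times H^+\longrightarrow H
\]
is \'etale at every closed point of the section. Its \'etale locus $Y_2\subset Y_1$ is open, so it contains the whole section. Consequently, each morphism in
\[
Y_2\longrightarrow\CP\longrightarrow\CM_e\longrightarrow\Rep_e
\]
is smooth and surjective.

Put $Y=Y_2\times_{\Rep_e}T'$. Then $Y\to T'\to T$ is smooth and surjective, and $Y\to Y_2\to H$ is smooth. This proves the claim. Note that each configuration in the image of $Y$ is supported at one point.

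\subsection{Other shapes and other varieties}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $\lambda\supset\lambda_0$, give the box $(i,j)$ the label of the box $(\min(i,649),\min(j,649))$. These two boxes are comparable and have the same label, so they always carry the same subscheme. The moduli space is unchanged, and we may assume $\lambda=\lambda_0$. A configuration then has a largest member $Z$.

Let $d\ge2$. Consider the open subscheme of $(\BA^d)^{[\bn]}$ on which the projection $\BA^d\to\BA^2$ restricts to a closed immersion of $Z$. A point of it is a configuration in $\BA^2$ together with $d-2$ functions on its largest member. So it is the total space of a vector bundle over $H$. Pulling this bundle back to $Y$ proves (1). Denote the pullback again by $Y$. Its configurations are still supported at one point.

For (2), choose a nonempty open subset $X^\circ\subset X$ with an \'etale morphism $X^\circ\to\BA^d_\bfk$. Let $H_X\subset(X^\circ)^{[\bn]}$ be the open subscheme on which this morphism restricts to a closed immersion of $Z$. By the infinitesimal lifting property, $H_X\to(\BA^d_\bfk)^{[\bn]}$ is \'etale. Its image contains every configuration supported at one point of the image of $X^\circ$.

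Translation gives a smooth morphism $\BA^d_\bfk\times_\bfk Y_\bfk\to(\BA^d_\bfk)^{[\bn]}$. Let $Y_X$ be its base change to $H_X$. Then $Y_X$ is smooth over both $X^{[\bn]}$ and $Y_\bfk$. It surjects onto $Y_\bfk$, because any point can be translated into the image of $X^\circ$. Hence $Y_X\to T_\bfk$ is smooth and surjective.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{corB}]
Apply Theorem~\ref{thmA} with $d=2$ and $T=\Spec\BZ/p^a$, and choose an $\overline\BF_p$-point of $Y$. It lifts to $W_a(\overline\BF_p)$, since $Y$ is smooth over $\BZ/p^a$. Hence so does the corresponding configuration $h$. The local ring $\CO_{H,h}$ injects into a local ring of $Y$ by faithful flatness, so $p^a=0$ in it. A lift of $h$ to a local ring $\Lambda$ gives a homomorphism $\CO_{H,h}\to\Lambda$, and therefore $p^a=0$ in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
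A $\BG_m^2$-invariant ideal of $R[z,w]$ has the form $\bigoplus_{i,j}I_{ij}z^iw^j$, where the ideals $I_{ij}\subset R$ increase with $i$ and $j$. Its quotient is finite locally free if and only if all $R/I_{ij}$ are finite locally free and almost all are zero. Prescribing their ranks selects an open and closed subscheme of the fixed locus.

Given $\bn\in\RPP^{\lambda_0}$, prescribe the rank $\bn_{(649-i,\,649-j)}$ for $(i,j)\in\lambda_0$ and the rank $0$ otherwise. The resulting subscheme is $(\BA^2_\BZ)^{[\bn]}$, and Theorem~\ref{thmA} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Erm}
D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{Fog}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem{GGGL24}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella, \emph{Unexpected but recurrent phenomena for Quot and Hilbert schemes of points}, arXiv:2403.03146.

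\bibitem{GGGL25}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

\bibitem{GL}
M.~Graffeo and P.~Lella, \emph{Components of the nested Hilbert scheme of few points}, arXiv:2601.16765.

\bibitem{GLMRS}
M.~Graffeo, P.~Lella, S.~Monavari, A.~T. Ricolfi and A.~Sammartano, \emph{The geometry of double nested Hilbert schemes of points on curves}, Trans. Amer. Math. Soc.; arXiv preprint, 2023.

\bibitem{Jel19}
J.~Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. Lond. Math. Soc. (2) \textbf{100} (2019).

\bibitem{Jel20}
J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).

\bibitem{KPY}
L.~K\"uhne, R.~Pendavingh and G.~Yashfe, \emph{Von Staudt constructions for skew-linear and multilinear matroids}, arXiv:2012.07361.

\bibitem{LV}
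S.~H. Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, arXiv:1202.3934.

\bibitem{Mon}
S.~Monavari, \emph{Double nested Hilbert schemes and the local stable pairs theory of curves}, Compos. Math. \textbf{158} (2022).

\bibitem{RS}
R.~Ramkumar and A.~Sammartano, \emph{Rational singularities of nested Hilbert schemes}, Int. Math. Res. Not. IMRN (2024).

\bibitem{RT}
T.~Ryan and G.~Taylor, \emph{Irreducibility and singularities of some nested Hilbert schemes}, J. Algebra \textbf{609} (2022).

\bibitem{Sch}
R.~F. Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem{Ser}
E.~Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss. \textbf{334}, Springer, 2006.

\bibitem{Vak}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

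\end{document}
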